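\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Dom}{{\rm D}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\pG}{{\partial G}}
\newcommand{\oG}{{\overline G}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bbR}{{\mathbb R}}

\title{Necessary and sufficient conditions for the existence of Feller
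semigroups with nontransversal nonlocal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a boundedly perturbed elliptic operator with a nontransversal
nonlocal boundary condition generates a Feller semigroup if and only if the
problem has a barrier. The dimension is arbitrary and the domain is only Wiener
regular. The measure in the boundary condition satisfies a continuity and a
nondegeneracy assumption, but no smallness or compactness assumption. Near
angular and conical points we make the criterion explicit. This includes the case
where the total mass tends to one on all sides of the point, in which the answer
is given by the sign of a Lyapunov exponent and by an integral test.
\end{abstract}

\section{Introduction and Preliminaries}

Feller~\cite{Feller} classified the boundary conditions for one-dimensional
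diffusion, and Ventsel~\cite{Ventsel} found the form they must take in several
dimensions. The converse problem is to decide which of these conditions actually
define a generator of a Feller semigroup. For transversal conditions, where the
local terms have the higher order, see~\cite{SU,BCP,Taira}. We deal with the
nontransversal conditions
\begin{equation}\label{bc}
u(y)=\int_{\oG}u(\eta)\,\mu(y,d\eta),\quad y\in\pG;\qquad u(y)=0,\quad y\in Z,
\end{equation}
where $\mu(y,\oG)\le1$ and $Z\subset\pG$ is a closed set on which the process
terminates.

Sufficient conditions in this case go back to Skubachevskii~\cite{Sk} and to
Galakhov and Skubachevskii~\cite{GS1,GS2}, who required the nonlocal coefficients
to be less than one. The closest work to ours is that of
Gurevich~\cite{G0,G1}; see also~\cite{G4}. In a plane domain with corners, he
allows the atomic part of $\mu$ to have mass one on one side of a corner, but not
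on both. The rest of $\mu$ must split into a part supported away from the
corners, a compact part, and a part that is small in terms of a constant from an
a priori estimate. He also treated unbounded perturbations under similar
assumptions~\cite{G3} and gave three examples of nonexistence~\cite{G2}. Arendt,
Kunkel, and Kunze~\cite{AKK} obtained holomorphic semigroups on Wiener regular
sets of any dimension, for measures that are carried by the open set $G$ and
depend continuously on $y$ when tested against bounded continuous functions on
$G$. Kunze~\cite{Kunze} studied such measures on unbounded domains. We know of no
earlier necessary and sufficient condition.

We assume that the integral in~\eqref{bc} is continuous off $Z$ and that no
compact part of $\pG\setminus Z$ retains the particle forever. Both assumptions
follow from those of~\cite{G1}, and neither can be deleted. Theorem~\ref{thA}
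states that a Feller semigroup then exists if and only if there is a nontrivial
nonnegative supersolution vanishing on $Z$. Theorem~\ref{thB} gives an explicit
sufficient condition that restricts the mass of $\mu$ only near $Z$.
Theorem~\ref{thC} gives an explicit necessary and sufficient condition at angular
and conical points, where the mass may equal or tend to one on all sides. It
contains the main theorem of~\cite{G1} and yields the optimal constant in the
smallness condition of that paper (Corollary~\ref{corG} and Remark~\ref{sharp}).
We do not treat unbounded perturbations or holomorphy.

Several ideas are borrowed. The reduction to the Dirichlet problem is used
in~\cite{GS1,G1,AKK}, although we do not invert the resulting boundary operator.
Minimal solutions appear in~\cite{Kunze}. Barriers come from classical potential
theory, and semicontinuous limits from~\cite{BP}. The sign of a mean logarithmic
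scaling factor was used in~\cite{BBP} to decide whether the jumps of a
Fleming--Viot system accumulate. Our test functions are modeled on those for
reflected Brownian motion in a wedge~\cite{VW} and on Feller's boundary
classification.

\bigskip

As in~\cite{G1}, a {\it Feller semigroup} is a strongly continuous semigroup of
nonnegative contractions on a closed subspace $X\subset C(\oG)$, and $X$ is
required to contain a nontrivial nonnegative function.

\begin{theorem}[Hille--Yosida, see Theorem 9.3.1 in~\cite{Taira}]\label{HY}
An operator $\bP$ in such a space $X$ generates a Feller semigroup if and only if
its domain is dense and, for all large $q$, the operator $q-\bP$ has a nonnegative
inverse on $X$ of norm at most $1/q$.
\end{theorem}

\section{Nonlocal Conditions and Bounded Perturbations}

Let $G\subset\bbR^n$, $n\ge2$, be a bounded domain all of whose boundary points
are regular in the sense of Wiener. We write $\|\cdot\|$ for the supremum norm,
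$\cO_\delta(F)$ for the $\delta$-neighborhood of $F$, and $v^*$ for the upper
semicontinuous (u.s.c.) envelope of $v$. Set
$W=C(\oG)\cap\bigcap_{1<p<\infty}W^2_{p,\loc}(G)$. Differential inequalities are
understood almost everywhere. Let $P=P_0+P_1$, where
$$
P_0u=\sum_{i,j=1}^np_{ij}u_{x_ix_j}+\sum_{i=1}^np_iu_{x_i}+p_0u .
$$

\begin{condition}\label{cP0}
The coefficients are real and continuous on $\oG$, and $p_0\le0$. The matrix
$(p_{ij})$ is symmetric, positive definite on $\oG$, and H\"older continuous with
exponent $\gamma\in(0,1]$.
\end{condition}

\begin{condition}\label{cP1}
$P_1$ is a bounded linear operator in $C(\oG)$ such that $P_1u(x)\le0$ if $x\in G$
and $u(x)=\max u>0$.
\end{condition}

Let $Z\subset\pG$ be closed, possibly empty. The subscript in $C_Z(\oG)$ and
$C_Z(\pG)$ means that the functions vanish on $Z$. For $y\in\pG$, let
$\mu(y,\cdot)$ be a nonnegative Borel measure on $\oG$ of mass at most one. Mass
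on $Z$ does not affect~\eqref{bc}, so we assume $\mu(y,Z)=0$. Put
$$
\bB u(y)=\int_\oG u(\eta)\,\mu(y,d\eta),\qquad
C_B(\oG)=\{u\in C_Z(\oG):u=\bB u\text{ on }\pG\}.
$$
The object of study is the operator in $C_B(\oG)$ given by
$$
\bP_Bu=Pu,\qquad \Dom(\bP_B)=\{u\in C_B(\oG)\cap W:Pu\in C_B(\oG)\}.
$$
By Lemma 9.16 in~\cite{GT}, the domain is unchanged if $W$ is replaced by
$W^2_{2,\loc}(G)$, as in~\cite{G1}.

\begin{condition}\label{cCont}
For $u\in C_Z(\oG)$, the function $\bB u$ is continuous on $\pG\setminus Z$.
\end{condition}

\begin{condition}\label{cTrap}
There is no nonempty compact set $F\subset\pG\setminus Z$ such that $\mu(y,F)=1$
for all $y\in F$.
\end{condition}

{\it Conditions~\ref{cP0}--\ref{cTrap} are assumed throughout.} The following
strengthening of Condition~\ref{cCont} is assumed only where stated.

\begin{condition}\label{cZ}
$\bB$ maps $C_Z(\oG)$ to $C_Z(\pG)$.
\end{condition}

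We use the weak and strong maximum principles and the interior estimates for
strong solutions (Theorems 9.1, 9.6, and 9.11 in~\cite{GT}), together with the
following result.

\begin{theorem}[see Proposition 3.3 in~\cite{AKK}]\label{thD}
For $q>0$, $f\in C(\oG)$, and $\phi\in C(\pG)$, the problem $(q-P_0)u=f$,
$u|_\pG=\phi$ has a unique solution $u\in W$.
\end{theorem}

\begin{lemma}\label{lD}
Let $q>0$ and $p_*=\|P_1\|$.
\begin{enumerate}
\item[$(a)$] Let $v\in W$, $(q-P)v\ge0$, and $v|_\pG\ge0$. Then $v\ge0$ and
$(q+p_*-P_0)v\ge0$. Moreover, $v>0$ in $G$ unless $v\equiv0$.
\item[$(b)$] For $f\in C(\oG)$ and $\phi\in C(\pG)$, the problem $(q-P)u=f$,
$u|_\pG=\phi$ has a unique solution $u=\bD_qf+\bH_q\phi\in W$. The operators
$\bD_q$ and $\bH_q$ are nonnegative, $q\bD_q1+\bH_q1\le1$, and $\bD_q1>0$ in $G$.
\item[$(c)$] For $\phi\ge0$, the function $\bH_q\phi$ is nonincreasing in $q$. As
$q\to\infty$, we have $\bH_q1\to0$ pointwise in $G$ and
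$\|q\bD_qf+\bH_qf-f\|\to0$ for each $f\in C(\oG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $u\ge0$, $x\in G$, and $u_1=(u-u(x))^+$. For every $c>0$, the function
$1-cu_1$ has a positive maximum at $x$. Hence $cP_1u_1(x)\ge P_11(x)$, and so
$P_1u_1(x)\ge0$. Since $\|u-u_1\|\le u(x)$, we get $P_1u(x)\ge-p_*u(x)$. Thus
$Q=P_1+p_*$ is nonnegative. As $P_11\le0$, we have $\|Q\|\le p_*$.

2. Write $q-P=(q+p_*-P_0)-Q$. If $\min v=-m<0$ in $(a)$, then
$(q+p_*-P_0)v\ge-p_*m$. The weak maximum principle gives
$v\ge-p_*m/(q+p_*)>-m$, which is impossible. So $v\ge0$ and
$(q+p_*-P_0)v\ge Qv\ge0$, and the strong maximum principle completes $(a)$.

3. Send $u\in C(\oG)$ to the solution $v$ of $(q+p_*-P_0)v=f+Qu$, $v|_\pG=\phi$.
This map is a contraction with constant $p_*/(q+p_*)$, which gives existence in
$(b)$. The rest of $(b)$ and the monotonicity in $(c)$ follow from $(a)$ and
$P1\le0$.

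4. For $f\in C^2(\bbR^n)$ we have $f=\bD_q(qf-Pf)+\bH_qf$, whence
$\|q\bD_qf+\bH_qf-f\|\le\|Pf\|/q$. The convergence extends to $C(\oG)$ by density.
Finally, given $x\in G$, take $f\in C_0^\infty(G)$ with $0\le f\le1=f(x)$. Then
$\bH_q1(x)\le1-q\bD_qf(x)\to0$.
\end{proof}

By the Riesz theorem, $\bH_q\phi(x)$ is an integral of $\phi$, so $\bH_q$ also
acts on bounded Borel functions. Denote by $\cU$ the set of nonnegative u.s.c.\
functions on $\oG$ that vanish on $Z$.

\begin{lemma}\label{lMax}
$(a)$ If $v\in\cU$, $v\not\equiv0$, and $v\le\bB v$ on $\pG$, then $v$ attains its
maximum at a point of $G$.

$(b)$ If $u\in C_B(\oG)\cap W$ and $(q-P)u=f\in C(\oG)$, $q>0$, then
$qu\le\|f^+\|$.
\end{lemma}

\begin{proof}
1. The set $F$ of maximum points of $v$ is compact and disjoint from $Z$. If
$F\subset\pG$, then $v\le\bB v$ forces $\mu(y,F)=1$ for $y\in F$, contrary to
Condition~\ref{cTrap}.

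2. Let $m=\max u>0$. By $(a)$ applied to $u^+$, we have $u(x)=m$ for some
$x\in G$. Then $m\le\|f^+\|\bD_q1(x)+m(1-q\bD_q1(x))$, and $\bD_q1(x)>0$.
\end{proof}

\section{Reduction to the Boundary and Minimal Solutions}

In this section Condition~\ref{cZ} is assumed.

\begin{lemma}\label{lUsc}
If $v\in\cU$, then $\bB v$ and $\bH_q\bB v$ are u.s.c.
\end{lemma}

\begin{proof}
Take continuous functions $v_j\downarrow v$. By Dini's theorem,
$\eps_j=\max_Zv_j\to0$ (put $\eps_j=0$ if $Z$ is empty). Set
$\tilde v_j=(v_j-\eps_j)^+\in C_Z(\oG)$. Then
$\bB v\le\bB\tilde v_j+\eps_j\le\bB v_j+\eps_j\to\bB v$. So $\bB v$ is an infimum
of continuous functions. It is therefore a decreasing limit of such functions,
and so is $\bH_q\bB v$.
\end{proof}

For $q>0$ and $0\le f\in C(\oG)$, define
\begin{equation}\label{iter}
u_0=0,\qquad u_{N+1}=\bD_qf+\bH_q\bB u_N .
\end{equation}
The functions $u_N\in C_Z(\oG)\cap W$ increase and do not exceed $\|f\|/q$. Their
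limit $U_f$ is lower semicontinuous, vanishes on $Z$, and satisfies
\begin{equation}\label{fix}
U_f=\bD_qf+\bH_q\bB U_f .
\end{equation}
The next lemma shows that its continuity has to be checked only on $Z$.

\begin{lemma}\label{lMin}
If $U_f^*=0$ on $Z$, then $U_f\in C_B(\oG)\cap W$ and $(q-P)U_f=f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lUsc}, the function $\bD_qf+\bH_q\bB U_f^*$ is u.s.c. It majorizes
$U_f$, hence also $U_f^*$. Therefore $v=U_f^*-U_f\in\cU$ satisfies
$v\le\bH_q\bB v$. Thus $v\le\bB v$ on $\pG$ and $v\le\|v\|\bH_q1$ in $G$. Since
$\bH_q1<1$ in $G$, Lemma~\ref{lMax}$(a)$ gives $v=0$. So $U_f$ is continuous, and
the assertion follows from~\eqref{fix}.
\end{proof}

\section{Existence of Feller Semigroups}

A {\it barrier} is a function $w\in W$, $w\ge0$, $w\not\equiv0$, such that for
some $q_0>0$
$$
(q_0-P)w\ge0\ \text{ in }G,\qquad w\ge\bB w\ \text{ on }\pG,\qquad
w=0\ \text{ on }Z .
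$$

\begin{theorem}\label{thA}
Under Conditions~$\ref{cP0}$--$\ref{cTrap}$, the operator $\bP_B$ generates a
Feller semigroup on $C_B(\oG)$ if and only if a barrier exists.
\end{theorem}

\begin{proof}
1. If $\bP_B$ is a generator, take a nontrivial $f\ge0$ in $C_B(\oG)$. For large
$q$, the function $(q-\bP_B)^{-1}f$ is a barrier.

2. Conversely, let $w$ be a barrier and $Z'=\{w=0\}$. By Lemma~\ref{lD}$(a)$,
$Z\subset Z'\subset\pG$. For $y\in Z'$ we have $\bB w(y)=0$, so $\mu(y,\cdot)$ is
carried by $Z'$. Let $u\in C_B(\oG)$, and let $v=|u|$ on $Z'$ and $v=0$ elsewhere.
Then $v\in\cU$ and $v\le\bB v$, so $v=0$ by Lemma~\ref{lMax}$(a)$. Hence
$C_B(\oG)\subset C_{Z'}(\oG)$.

For $f\in C_{Z'}(\oG)$ and $\eps>0$, there is a constant $C_\eps$ such that
\begin{equation}\label{dom}
|f|\le\eps+C_\eps w .
\end{equation}
It follows that $|\bB f|\le\eps+C_\eps w$ on $\pG$. With Condition~\ref{cCont},
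this gives $\bB f\in C_{Z'}(\pG)$. Now replace $Z$ by $Z'$ and delete the mass of
$\mu$ on $Z'$. The operator $\bP_B$ is unchanged and Condition~\ref{cTrap} is
preserved. We may therefore assume that $Z=\{w=0\}$ and that Condition~\ref{cZ}
holds.

3. Let $q>q_0$ and $f\in C_Z(\oG)$. By~\eqref{dom}, the function
$\Phi=\eps/q+C_\eps w/(q-q_0)$ satisfies $(q-P)\Phi\ge|f|$ and $\Phi\ge\bB\Phi$.
Induction in~\eqref{iter} and Lemma~\ref{lD}$(a)$ give $U_{f^\pm}\le\Phi$. As
$\eps$ is arbitrary, Lemma~\ref{lMin} applies to $f^\pm$. So
$u=U_{f^+}-U_{f^-}\in C_B(\oG)\cap W$ solves $(q-P)u=f$, and $|u|\le\Phi$.

Taking $f=w$, we find a nontrivial nonnegative function in $C_B(\oG)$. If
$f\in C_B(\oG)$, then $u\in\Dom(\bP_B)$. By Lemma~\ref{lMax}$(b)$, the operator
$(q-\bP_B)^{-1}$ exists, is nonnegative, and has norm at most $1/q$.

4. It remains to show that the domain is dense. Fix $f\in C_B(\oG)$ and put
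$v_q=q(q-\bP_B)^{-1}f-f\in C_B(\oG)$. For $q\ge2q_0$, item 3 gives
$|v_q|\le2\eps+3C_\eps w$. Hence $h_j=(\sup_{q\ge j}|v_q|)^*$ belongs to $\cU$ for
$j\ge2q_0$. We have
$$
v_q=\bH_q\bB v_q+(q\bD_qf+\bH_qf-f).
$$
Lemmas~\ref{lD}$(c)$ and~\ref{lUsc} yield $h_j\le\bH_j\bB h_j+\eps_j$, where
$\eps_j\to0$. The decreasing limit $h\in\cU$ of the $h_j$ thus satisfies
$h\le\bB h$ on $\pG$. In $G$ we have $h\le2\|f\|\bH_j1+\eps_j\to0$. By
Lemma~\ref{lMax}$(a)$, $h=0$, and $\|h_j\|\to0$ by Dini's theorem. Hence $f$ lies
in the closure of $\Dom(\bP_B)$, and Theorem~\ref{HY} applies.
\end{proof}

\begin{remark}
The operator $\bP_B$ is closed by Lemma~\ref{lD}$(b)$, so nothing is gained by
passing to its closure. Neither Condition~\ref{cCont} nor Condition~\ref{cTrap}
can be deleted from Theorem~\ref{thA}. Indeed, $w=1$ is a barrier whenever
$Z=\varnothing$. The second example in~\cite{G2} violates only
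Condition~\ref{cCont} and has no Feller semigroup. The measure
$\mu(y,\cdot)=\delta_y$ violates only Condition~\ref{cTrap}, and then $\bH_q1$
lies in the kernel of $q-\bP_B$.
\end{remark}

We now look for explicit conditions. From here on, Condition~\ref{cZ} is assumed.
Fix $q>\|P_1\|$. Let $u_N$ and $U$ be the functions~\eqref{iter} and their limit
for $f=1$, {\it with $P$ replaced by $P_0$}. By interior estimates,
$U\in W^2_{n,\loc}(G)$ and $(q-P_0)U=1$. Put
$$
m=\max_ZU^*,\qquad F=\{z\in Z:U^*(z)=m\},\qquad
F_\delta=\{x\in\oG\cap\cO_\delta(F):U(x)>m-\delta\},
$$
with $m=0$ if $Z$ is empty. Let $Z_0=Z\cap\overline{\pG\setminus Z}$. For $z\in Z$
and compact $Y\subset Z$, set
$$
\hat\mu(z,Y)=\lim_{\delta\to0}\limsup_{y\to z}\mu(y,\cO_\delta(Y)).
$$

\begin{lemma}\label{lF}
$(a)$ If $m=0$, then $\bP_B$ generates a Feller semigroup.

$(b)$ On $\pG$, the function $U^*$ equals the u.s.c.\ envelope of $U|_\pG$.

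$(c)$ Let $m>0$. If $y_j\in\pG$, $y_j\to z\in Z$, and $U(y_j)\to m$, then
$\mu(y_j,F_\delta)\to1$ for each $\delta>0$. Moreover, $F\subset Z_0$, and
$\hat\mu(z,F)=1$ for all $z\in F$.
\end{lemma}

\begin{proof}
1. If $m=0$, then $U\in C_B(\oG)\cap W$ by Lemma~\ref{lMin}. Also
$(q-P)U=1-P_1U\ge1-\|P_1\|/q>0$. So $U$ is a barrier.

2. Let $\phi$ be the u.s.c.\ envelope of $U|_\pG$. The function
$\bD_q1+\bH_q\phi$, formed with $P_0$, is u.s.c., majorizes $U$, and equals $\phi$
on $\pG$. This proves $(b)$.

3. Choose $\delta'\in(0,\min(\delta,m))$ such that $U^*<m-\delta'$ on the compact
set $Z\setminus\cO_\delta(F)$. For each $\eps>0$, there is a neighborhood $V$ of
$Z$ such that $U\le m+\eps$ on $V$ and $U\le m-\delta'$ on $V\setminus F_\delta$.
By Condition~\ref{cZ}, $\mu(y_j,\oG\setminus V)\to0$. Hence
$$
U(y_j)=\bB U(y_j)\le m+\eps-\delta'\big(1-\mu(y_j,F_\delta)\big)+o(1).
$$
Since $\eps$ is arbitrary, $\mu(y_j,F_\delta)\to1$. By $(b)$, each $z\in F$ is the
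limit of such a sequence, and $y_j\notin Z$ for large $j$ because $U|_Z=0$.
\end{proof}

Parts $(a)$ and $(c)$ of the lemma give the following result.

\begin{theorem}\label{thB}
Let Conditions~$\ref{cP0}$--$\ref{cZ}$ hold. If every nonempty compact set
$Y\subset Z_0$ contains a point $z$ with $\hat\mu(z,Y)<1$, then $\bP_B$ generates a
Feller semigroup. In particular, it suffices that
$\limsup_{y\to z}\mu(y,\oG)<1$ for each $z\in Z$.
\end{theorem}

For instance, let $Z=\varnothing$ and let $\Omega:\pG\to\oG$ be any continuous map
all of whose orbits eventually leave $\pG$. Then the condition
$u(y)=u(\Omega(y))$ defines a generator, although $\mu(y,\pG)$ may equal one.

\section{Nonlocal Conditions near the Conjugation Points}

Let $\cK\subset Z$ be a finite set. Suppose that, near each $g\in\cK$, the domain
$G$ coincides with a cone $\{g+r\omega:r>0,\ \omega\in\Sigma_g\}$. Here $\Sigma_g$
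is a domain on the unit sphere with nonempty $C^\infty$ boundary; for $n=2$ it is
an arc with two distinct ends. For $\cC\subset\cK$, let $\Sigma_\cC$ be the
disjoint union of the $\Sigma_g$, $g\in\cC$, and let $\Sigma=\Sigma_\cK$. We write
the points near $\cK$ as $(r,\omega)$, $\omega\in\overline\Sigma$, and put
$t=-\ln r$. The symbols $O$ and $o$ refer to $r\to0$ and are uniform in $\omega$.

\begin{condition}\label{cAt}
For $y=(r,\omega)\in\pG$ with small $r>0$,
$$
\mu(y,\cdot)=\sum_{s=1}^Sb_s(y)\delta_{\Omega_s(y)}+\nu(y,\cdot),\qquad
b_s\ge0,\quad\nu\ge0 .
$$
There are $C^\infty$ maps $a_s:\partial\Sigma\to[0,1]$,
$\chi_s:\partial\Sigma\to(0,\infty)$, and $\xi_s:\partial\Sigma\to\Sigma$ such that
$$
b_s(y)=a_s(\omega)+o(1),\qquad
|\Omega_s(y)-(\chi_s(\omega)r,\xi_s(\omega))|=O(r^{1+\gamma}).
$$
\end{condition}

Put $a=\sum_sa_s\le1$ and
$\bB_0u(r,\omega)=\sum_sa_s(\omega)u(\chi_s(\omega)r,\xi_s(\omega))$. Draw an
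arrow from $g$ to $g'$ if $a_s(\omega)>0$ and $\xi_s(\omega)\in\Sigma_{g'}$ for
some $s$ and some $\omega\in\partial\Sigma_g$. A {\it class} is a minimal nonempty
subset of $\cK$ that no arrow leaves. A class $\cC$ is {\it conservative} if $a=1$
on $\partial\Sigma_\cC$. No class in~\cite{G0,G1} is conservative.

In the cone with vertex $g$, let $L=\sum p_{ij}(g)\partial_{x_i}\partial_{x_j}$.
On functions of $\omega$ we have $L=r^{-2}A$, where $A$ is an elliptic operator on
$\overline\Sigma$ with smooth coefficients and no zero-order term. Let $E\phi$ be
the solution of $A(E\phi)=0$ with boundary values $\phi$. Let $\tau$ solve
$A\tau=-1$, $\tau|_{\partial\Sigma}=0$. Then $\tau>0$ in $\Sigma$.

\begin{lemma}\label{lAng}
Let $v\in W^2_{n,\loc}(G)$ be bounded, $(P_0-q)v\ge-1$, $g\in\cK$, and
$\phi\in C^\infty(\partial\Sigma_g)$. If
$\limsup_{G\ni x\to y}v(x)\le\phi(\omega)+o(1)$ for $y=(r,\omega)$, $r>0$,
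$\omega\in\partial\Sigma_g$, then $v\le E\phi+o(1)$ in the cone with vertex $g$.
\end{lemma}

\begin{proof}
Let $h_\pm=r^{\pm\sigma}(1+\tau)$. The function $r^{2\mp\sigma}Lh_\pm$ tends to
$-1$ uniformly as $\sigma\to0$. So we can fix $\sigma\in(0,\gamma)$ such that
$(P_0-q)h_\pm\le-r^{\pm\sigma-2}/2$ for small $r$. For $\eps,\eps'\in(0,1)$ and
$C\ge1$, put $\Phi=E\phi+\eps+Ch_++\eps'h_-$. As
$(P_0-q)(E\phi+\eps)=O(r^{\gamma-2})$, there is an $r_0=r_0(\eps)$ such that
$(P_0-q)\Phi\le-1$ for $r<r_0$ and $\Phi$ majorizes the boundary limits of $v$ for
$0<r\le r_0$. Choose $C$, independently of $\eps'$, so that $\Phi\ge v$ for
$r=r_0$. Since $\Phi\to\infty$ at $g$, the maximum principle gives $v\le\Phi$ for
$r<r_0$. Now let $\eps'\to0$.
\end{proof}

\begin{lemma}\label{lCell}
For each conservative class $\cC$, there is a unique number $\Lambda$ for which
the problem
$$
L\ell=0\ \text{ for }\omega\in\Sigma_\cC,\qquad
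\bB_0\ell-\ell=\Lambda\ \text{ for }\omega\in\partial\Sigma_\cC
$$
has a solution $\ell=\ln r+\psi(\omega)$ with
$\psi\in C^\infty(\overline{\Sigma_\cC})$.
\end{lemma}

\begin{proof}
Let $Ae=-r^2L\ln r$, $e|_{\partial\Sigma}=0$. We must have $\psi=e+E\phi$, and the
boundary condition becomes
$$
\phi-T\phi=h-\Lambda,\qquad T\phi=\sum_sa_s\,(E\phi)\circ\xi_s,\qquad
h=\sum_sa_s(\ln\chi_s+e\circ\xi_s).
$$
By interior regularity, $T$ is compact in $C(\partial\Sigma_\cC)$ and its values
are smooth. Also $T1=1$.

We claim that $T\phi\ge\phi$ only for constant $\phi$. Indeed, if $\omega$ is a
maximum point of $\phi$, then $E\phi(\xi_s(\omega))=\max\phi$ whenever
$a_s(\omega)>0$. By the strong maximum principle, the set of $g\in\cC$ such that
$E\phi\equiv\max\phi$ on $\Sigma_g$ is nonempty, and no arrow leaves it. So it
equals $\cC$.

Thus the kernel of $I-T$ consists of the constants, and its range contains no
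nonzero function of one sign. By the Fredholm alternative, the range is a
complement to the constants. This determines $\Lambda$, and
$\phi=T\phi+h-\Lambda$ is smooth.
\end{proof}

\begin{remark}\label{rLam}
We call $\Lambda$ the {\it Lyapunov exponent} of $\cC$. The proof shows that
$\Lambda=\int h\,d\pi$, where $\pi$ is the unique $T$-invariant probability
measure, and that $\pi$ charges every nonempty open subset of
$\partial\Sigma_\cC$. If $n=2$ and $L=\Delta$, then $e=0$ and $E$ is linear
interpolation in the polar angle. In this case $T$ is a stochastic matrix indexed
by the sides $\omega$ of the angles, and
$$
\Lambda=\sum_\omega\pi(\omega)\sum_sa_s(\omega)\ln\chi_s(\omega).
$$
A linear change of variables at each vertex reduces any plane problem to this
case.
\end{remark}

Call a positive $C^2$ function $\theta(t)$ {\it slow} if $\theta'=o(\theta)$ and
$\theta''=o(\theta)$ as $t\to\infty$; an example is $t^{-p}$. A product of slow
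functions is slow. For slow $\theta$, we have $\theta(t+O(1))\sim\theta(t)$ and
$r^\gamma t=o(\theta(t))$.

\begin{condition}\label{cRate}
Near each conservative class,
$$
b_s(y)=(1-\kappa(y))a_s(\omega)+O(r^\gamma),\qquad\nu(y,\oG)=O(r^\gamma),
$$
and $C_0^{-1}k(t)\le\kappa(y)\le C_0k(t)$, where either $k\equiv0$ or $k$ is slow
and tends to zero.
\end{condition}

If $b_s=a_s+O(r^\gamma)$, in particular for the smooth coefficients of~\cite{G1},
this condition holds with $k\equiv0$, because $\mu(y,\oG)\le1$. We call a
conservative class {\it absorbing} in each of the following three cases:
\begin{equation}\label{abs}
\Lambda<0;\qquad
\Lambda=0\ \text{ and }\int^\infty t\,k(t)\,dt=\infty;\qquad
\Lambda>0\ \text{ and }\int^\infty k(t)\,dt=\infty .
\end{equation}

For the rest of the section, let Conditions~\ref{cAt} and~\ref{cRate} hold, fix a
conservative class $\cC$, and work near $\cC$. Let
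$\bB_1u(y)=\sum b_s(y)u(\Omega_s(y))$, the sum being over those $s$ for which
$a_s(\omega)>0$. The remaining part of $\mu(y,\cdot)$ has mass $O(r^\gamma)$. Fix
$M>1$ such that these $\Omega_s$ multiply $r$ by at most $M$. Put
$\Delta_s(\omega)=\ell(\chi_sr,\xi_s)-\ell(r,\omega)$, so that
$\sum a_s\Delta_s=\Lambda$. Define functions of $\omega$ by
$$
\begin{aligned}
&\rho=0,&&\lambda=\Lambda&&\text{if }\Lambda\ne0,\\
&\rho=r^2\textstyle\sum p_{ij}(g)\ell_{x_i}\ell_{x_j},
&&\lambda=\tfrac12\textstyle\sum a_s\Delta_s^2&&\text{if }\Lambda=0 .
\end{aligned}
$$
In the second case $\min\rho>0$, since $\ell_r=1/r$. In both cases
$\min\bB_0\tau>0$.

\begin{lemma}\label{lTest}
Let $\Psi(t)$ be bounded. Put $\theta=-\Psi'$ if $\Lambda\ne0$ and $\theta=\Psi''$
if $\Lambda=0$, and suppose that $\theta$ is bounded and slow. For $d\in\bbR$, set
$\Phi=\Psi(-\ell)+d\,\theta(-\ell)\tau$. Then, for any fixed $q$,
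\begin{align}
r^2(P_0-q)\Phi&=\theta(t)\,(\rho-d+o(1))&&\text{in }G,\label{t1}\\
\bB_0\Phi-\Phi&=\theta(t)\,(\lambda+d\,\bB_0\tau+o(1))&&\text{on }\pG,\label{t2}\\
\bB_1\Phi&=(1-\kappa)\bB_0\Phi+O(r^\gamma)&&\text{on }\pG.\label{t3}
\end{align}
\end{lemma}

\begin{proof}
The first two derivatives of $\Psi$ and $\theta$ are bounded, so
$\nabla^j\Phi=O(r^{-j})$ for $j=0,1,2$. This gives~\eqref{t3} and
$(P_0-q)\Phi=L\Phi+O(r^{\gamma-2})$. Since $L\ell=0$ and $A\tau=-1$,
$$
L\Psi(-\ell)=\Psi''(-\ell)\sum p_{ij}(g)\ell_{x_i}\ell_{x_j},\qquad
r^2L(\theta(-\ell)\tau)=-\theta(t)(1+o(1)).
$$
If $\Lambda\ne0$, then $\Psi''=o(\theta)$. This proves~\eqref{t1}. By Taylor's
formula, $\Psi(-\ell-\Delta_s)-\Psi(-\ell)$ equals $\theta\Delta_s+o(\theta)$ if
$\Lambda\ne0$, and it equals $-\Psi'(-\ell)\Delta_s+\theta\Delta_s^2/2+o(\theta)$
if $\Lambda=0$. Summing with the weights $a_s$ and using
$\tau|_{\partial\Sigma}=0$, we get~\eqref{t2}.
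\end{proof}

\begin{lemma}\label{lAbs}
If $\cC$ is absorbing, then $U^*=0$ on $\cC$.
\end{lemma}

\begin{proof}
1. We first construct a positive function $\Phi$ as in Lemma~\ref{lTest} that
tends to zero at $\cC$ and satisfies, for some $c>0$ and small $r$,
\begin{equation}\label{super}
(q-P_0)\Phi\ge1,\qquad\bB_1\Phi\le\Phi-c\,\theta(t).
\end{equation}

1a. If $\Lambda<0$, take $\Psi=1/t$ and $d>0$ so small that
$\Lambda+d\,\bB_0\tau<0$. Then~\eqref{super} follows from~\eqref{t1}--\eqref{t3}.

1b. Let $\Lambda\ge0$. For each $\eps>0$, there is a slow function $\Psi\to0$ with
$\theta=\eps k\Psi$. Indeed, for $\Lambda>0$ take
$\Psi=\exp(-\eps\int_{t_0}^tk)$. For $\Lambda=0$ take a positive decreasing
solution of $\Psi''=\eps k\Psi$, namely the increasing limit, as $N\to\infty$, of
the solutions with $\Psi(t_0)=1$ and $\Psi(N)=0$. It is convex, so $\Psi'\to0$ and
$$
\Psi'(t)^2=-2\eps\int_t^\infty k\Psi\Psi'\le\eps\Psi(t)^2\sup_{[t,\infty)}k,
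\qquad
1-\Psi(\infty)=\eps\int_{t_0}^\infty(t-t_0)k\Psi\,dt .
$$
The first relation shows that $\Psi$ is slow. The second, with~\eqref{abs}, shows
that $\Psi(\infty)=0$.

Take $d=1+\max\rho$. Then~\eqref{t1} gives the first inequality in~\eqref{super}.
Further, $\kappa\bB_0\Phi\ge C_0^{-1}k\Psi(1+o(1))$. By~\eqref{t2} and~\eqref{t3},
$$
\bB_1\Phi-\Phi\le\theta\,\big(\lambda+d\,\bB_0\tau-(C_0\eps)^{-1}+o(1)\big).
$$
For small $\eps$ this gives the second inequality.

2. Take a small $r_0$, and $C\ge1$ such that $C\Phi\ge1/q$ for
$r_0\le r\le Mr_0$. Suppose that $u_N\le C\Phi$ for $r\le Mr_0$, which is true for
$N=0$. At the boundary points with $0<r<r_0$,
$$
u_{N+1}=\bB u_N\le C\bB_1\Phi+O(r^\gamma)\le C\Phi-c\,\theta+O(r^\gamma)\le C\Phi,
$$
where the $O$-term does not depend on $N$ or $C$. Also $u_{N+1}=0$ on $\cC$, and
$u_{N+1}\le1/q$ everywhere. By the maximum principle in $G\cap\{r<r_0\}$, we get
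$u_{N+1}\le C\Phi$ for $r\le Mr_0$. Hence $U\le C\Phi$ near $\cC$.
\end{proof}

\begin{lemma}\label{lNon}
If $\cC$ is not absorbing, then there is no barrier.
\end{lemma}

\begin{proof}
1. Let $w$ be a barrier. By Lemma~\ref{lD}$(a)$, $w>0$ in $G$ and
$(q'-P_0)w\ge0$ for some $q'>0$. At the boundary points with small $r>0$, we have
$w\ge\bB_1w>0$.

2. Here $\Lambda\ge0$ and the corresponding integral in~\eqref{abs} converges. If
$k\equiv0$, replace $k$ by $t^{-3}$; we only use $0\le\kappa\le C_0k$. Put
$\theta=C_1k$ and
$$
\Psi(t)=1+\int_t^\infty\theta(t')\,dt'\ \ (\Lambda>0),\qquad
\Psi(t)=1+\int_t^\infty(t'-t)\theta(t')\,dt'\ \ (\Lambda=0).
$$
Take $d$ close to zero, negative if $\Lambda>0$ and positive if $\Lambda=0$. Then
$\rho-d\ge c$ and $\lambda+d\,\bB_0\tau\ge c$, where $c>0$ does not depend on
$C_1$. Since $\Phi\to1$ at $\cC$, Lemma~\ref{lTest} gives
$$
r^2(P_0-q')\Phi\ge(cC_1+o(1))k,\qquad\bB_1\Phi-\Phi\ge(cC_1-C_0+o(1))k .
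$$
Fix $C_1>C_0/c$. Next,
$$
r^2(P_0-q')\ell=O(r^\gamma),\qquad
\bB_1\ell-\ell=\Lambda-\kappa(\ell+\Lambda)+O(r^\gamma t),
$$
and $\Lambda-\kappa(\ell+\Lambda)\ge0$ for small $r$. So there is a small $r_0$
such that, for all $\eps\in(0,1)$, the function $v_\eps=\Phi+\eps\ell$ satisfies
$(P_0-q')v_\eps>0$ and $\bB_1v_\eps>v_\eps$ for $0<r<r_0$.

3. Choose $C>0$, independent of $\eps$, such that $v=v_\eps-Cw\le0$ for
$r_0\le r\le Mr_0$. Note that $v\to-\infty$ at $\cC$. If $v$ were positive
somewhere in $\{0<r\le Mr_0\}$, it would attain its maximum over this set at a
point with $r<r_0$. This point cannot lie in $G$, because $(P_0-q')v>0$ there. It
cannot lie on $\pG$, because $v<\bB_1v\le\max v$ there. Hence $v_\eps\le Cw$.
Letting $\eps\to0$, we obtain $Cw\ge\Phi$, which contradicts $w|_\cC=0$.
\end{proof}

\section{Existence and Nonexistence in the Limit Case}

The measure $\nu$ is so far arbitrary outside the conservative classes. The next
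condition prevents it from keeping the particle near $Z$. For
$\omega\in\partial\Sigma$, put
$$
\hat\nu(\omega)=\lim_{\delta\to0}\ \limsup_{(r,\omega')\to(0,\omega)}
\nu\big((r,\omega'),\cO_\delta(\cK\cap Z_0)\big).
$$

\begin{condition}\label{cRem}
\begin{enumerate}
\item Each compact set $Y\subset Z_0$ with $Y\not\subset\cK$ contains a point $z$
such that $\hat\mu(z,Y)<1$.
\item $\hat\nu(\omega)<1$ for all $\omega\in\partial\Sigma$.
\item For each nonconservative class $\cC$, there is an
$\omega\in\partial\Sigma_\cC$ such that $a(\omega)+\hat\nu(\omega)<1$.
\end{enumerate}
\end{condition}

This condition is automatic if $Z=\cK$ and $\nu(y,\oG)\to0$ as $y\to\cK$.

\begin{theorem}\label{thC}
Let Conditions~$\ref{cP0}$--$\ref{cZ}$, $\ref{cAt}$, $\ref{cRate}$,
and~$\ref{cRem}$ hold. Then $\bP_B$ generates a Feller semigroup if and only if
every conservative class is absorbing. In particular, if
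$b_s=a_s+O(r^\gamma)$, it does so if and only if $\Lambda<0$ for every
conservative class.
\end{theorem}

\begin{proof}
1. Necessity follows from Theorem~\ref{thA} and Lemma~\ref{lNon}. For sufficiency,
by Lemma~\ref{lF}$(a)$ it is enough to show that $m=0$. Suppose that $m>0$. By
Lemma~\ref{lF}$(c)$ and part 1 of Condition~\ref{cRem}, $F\subset\cK\cap Z_0$.

Call $\omega\in\overline\Sigma$ {\it extremal} if $U(r_j,\omega_j)\to m$ for some
sequence $(r_j,\omega_j)\to(0,\omega)$, $r_j>0$, where we require
$\omega_j\in\partial\Sigma$ if $\omega\in\partial\Sigma$. Let $F'\subset F$ be the
set of vertices $g$ for which the open set $\Sigma_g$ contains an extremal point.

2. Let $\omega\in\partial\Sigma$ be extremal, and let $y_j$ be the corresponding
sequence. By Lemma~\ref{lF}$(c)$, $\mu(y_j,F_\delta)\to1$ for every $\delta$.
Hence $a(\omega)+\hat\nu(\omega)\ge1$. Moreover, if $a_s(\omega)>0$, then
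$\Omega_s(y_j)\in F_\delta$ for large $j$. So $U(\Omega_s(y_j))\to m$, and
$\xi_s(\omega)$ is extremal.

3. If $g\in F'$, then all points of $\partial\Sigma_g$ are extremal. Otherwise,
for some $\delta>0$, we have $U(r,\omega)\le m-\delta$ for all small $r$ and all
$\omega$ in a nonempty open subset of $\partial\Sigma_g$. By Lemma~\ref{lF}$(b)$,
there is then a smooth $\phi\le m$, $\phi\not\equiv m$, such that
$U^*\le\phi+o(1)$ on the boundary of the cone away from $g$. Lemma~\ref{lAng}
gives $U\le E\phi+o(1)$. But $E\phi<m$ in $\Sigma_g$, so $g\notin F'$.

4. By Lemma~\ref{lF}$(b)$, there is an extremal $\omega\in\partial\Sigma$. By
item 2 and part 2 of Condition~\ref{cRem}, $a(\omega)>0$, and hence
$F'\ne\varnothing$. By items 2 and 3, no arrow leaves $F'$. So $F'$ contains a
class $\cC$, and $a+\hat\nu\ge1$ on $\partial\Sigma_\cC$. By part 3 of
Condition~\ref{cRem}, this class is conservative, hence absorbing.
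Lemma~\ref{lAbs} now gives $m=0$, a contradiction.
\end{proof}

We compare this with Theorem 5.1 of~\cite{G1}, using the numbering of the arXiv
version. There $n=2$, the set $\cN$ consists of $\cK$ and the points where $\mu$
vanishes, and $\cM=\pG\setminus\cN$. We take $Z=\overline\cN$ and delete the mass
on $Z$. The atoms lie in $G$ and satisfy Condition~\ref{cAt} with smooth $b_s$ and
$\Omega_s$, and $\nu=\alpha+\beta^1+\beta^2$. The hypotheses of~\cite{G1} give
Condition~\ref{cZ} and the following properties.\footnote{We read the set
$G_\sigma$ in Condition 3.4 of~\cite{G1} as $\{{\rm dist}(y,\pG)>\sigma\}$, which
is how it is used in the proofs there.}
\begin{enumerate}
\item[(i)] For some $\varkappa_1>\varkappa_2>0$, we have
$\alpha(y,\cO_{\varkappa_1}(\cK))=0$ for all $y$, and $\alpha(y,\cdot)$ is carried
by a fixed compact subset of $G$ for $y\notin\cO_{\varkappa_2}(\cK)$.
\item[(ii)] $(\beta^1+\beta^2)(y,\cM)<1$ for $y\in\cM$.
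\item[(iii)] $\beta^2$ defines a compact operator from $C_Z(\oG)$ to $C_Z(\pG)$.
\item[(iv)] $\beta^1(y,V)\le\varrho$ for all $y$ and some neighborhood $V$ of
$\overline\cM$.
\end{enumerate}
It is required in~\cite{G1} that $\varrho<1/c_1$ if $\alpha=0$ and
$\varrho<1/(c_1(1+c_1))$ otherwise. Here $c_1$ is the constant of Theorem 2.1
there: for large $q$ and $\psi\in C_\cK(\pG)$, the problem
\begin{equation}\label{aux}
P_0u=qu\ \text{ in }G,\qquad u-\sum_sb_s\,u\circ\Omega_s=\psi\ \text{ on }\pG
\end{equation}
has a unique solution $u\in C_\cK(\oG)$, and $\|u\|\le c_1\|\psi\|$. Put
$$
\varrho_*=\min_\cC\Big(1-\min_{\partial\Sigma_\cC}a\Big),
$$
where $\cC$ runs over all classes.

\begin{corollary}\label{corG}
In this setting, $\bP_B$ generates a Feller semigroup whenever
$\varrho<\varrho_*$. Moreover, $\varrho_*\ge1/c_1$, so this contains Theorem~$5.1$
of~{\rm\cite{G1}}.
\end{corollary}

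\begin{proof}
1. Suppose that a set $Y$ violates Condition~\ref{cTrap}. By (ii),
$\alpha(y,Y)>0$ for $y\in Y$. By (i), this implies
$Y\subset\cO_{\varkappa_2}(\cK)$, and then $\alpha(y,Y)=0$. So
Condition~\ref{cTrap} holds.

2. The image of the unit ball under the operator in (iii) is equicontinuous and
vanishes on $Z$. Hence $\beta^2(y,\oG)\to0$ as $y\to Z$. As
$Z_0\subset\overline\cM$, properties (i) and (iv) give $\hat\nu\le\varrho$.

Let $Y\subset Z_0$ be compact, $Y\not\subset\cK$. Choose $z\in Y$ outside
$\overline{\cO_{\varkappa_2}(\cK)}$ if possible, and any $z\in Y\setminus\cK$
otherwise. For $y$ near $z$ and small $\delta$, neither $\alpha(y,\cdot)$ nor the
atoms charge $\cO_\delta(Y)$. So $\hat\mu(z,Y)\le\varrho$. If
$\varrho<\varrho_*$, then Condition~\ref{cRem} holds and no class is conservative.
Thus Theorem~\ref{thC} applies.

3. If $\psi\ge0$ in~\eqref{aux}, then $u\ge0$; apply Lemma~\ref{lMax}$(a)$ to
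$u^-$ and the atomic part of $\mu$. Let $\psi$ increase to $1$ on
$\pG\setminus\cK$. The solutions increase to a lower semicontinuous function
$u\le c_1$ that satisfies~\eqref{aux} with $\psi=1$ off $\cK$. For a class $\cC$,
let $m_0$ be the lower limit of $u(y)$ as $y\to\cC$, $y\in\pG\setminus\cK$.
Lemma~\ref{lAng}, applied to $-u$, gives $u\ge m_0-o(1)$ near $\cC$. Hence
$m_0\ge1+m_0\min_{\partial\Sigma_\cC}a$, and so
$1-\min_{\partial\Sigma_\cC}a\ge1/m_0\ge1/c_1$.
\end{proof}

\begin{remark}\label{sharp}
The constant $\varrho_*$ is optimal for every atomic part admitted in~\cite{G1}.
Take $\alpha=\beta^2=0$ and a class $\cC$ at which $\varrho_*$ is attained. Near
$\cC$, let $\beta^1(y,\cdot)$ be the atom of mass $\zeta(r)(1-\sum b_s(y))$ at
$(\chi r,\xi)$, where $\xi\in\Sigma_\cC$ is fixed and $\zeta$ is a cut-off function
equal to one near zero. Shrinking the support of $\zeta$ brings $\varrho$
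arbitrarily close to $\varrho_*$. If the new atom is included in the atomic part,
then $\cC$ becomes conservative. By Remark~\ref{rLam}, its exponent is
${\rm const}+\ln\chi\int(1-a)\,d\pi$, which is positive for large $\chi$. By
Lemma~\ref{lNon}, there is then no Feller semigroup.
\end{remark}

We end with two examples. In both, $P_0=\Delta$, the perturbation $P_1$ is
arbitrary, and $Z=\cK=\{0\}$. The coefficient $b(r)\in[0,1]$ is continuous and
vanishes outside a small neighborhood of $r=0$. The Dirichlet condition is imposed
on the rest of $\pG$.

First, let $G\subset\bbR^2$ coincide near the origin with the angle
$0<\omega<\omega_0$, and let
$$
u(r,0)=b(r)\,u(\chi_1r,\omega_1),\qquad
u(r,\omega_0)=b(r)\,u(\chi_2r,\omega_0-\omega_2),
$$
where $0<\omega_1,\omega_2<\omega_0$. Suppose that $b(0)=1$. Seeking $\ell$ in the
form $\ln r+c\,\omega$, we find
$$
\Lambda=\frac{\omega_2\ln\chi_1+\omega_1\ln\chi_2}{\omega_1+\omega_2}.
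$$
If $b=1$ near zero, a Feller semigroup exists if and only if
$\chi_1^{\omega_2}\chi_2^{\omega_1}<1$. The third nonexistence example
in~\cite{G2} is a borderline case, with $\chi_1=\chi_2=1$. If
$b=1-|\ln r|^{-p}$ near zero, $p>0$, the semigroup exists for all $p$ when
$\Lambda<0$, exactly for $p\le2$ when $\Lambda=0$, and exactly for $p\le1$ when
$\Lambda>0$.

Second, let $G\subset\bbR^3$ coincide near the origin with the half-space
$x_3>0$, and let
$$
u(x',0)=b(|x'|)\,u(0,0,\chi|x'|),\qquad b=1\ \text{ near zero}.
$$
The function $\ell=\ln(|x|+x_3)$ is harmonic, so $\Lambda=\ln2\chi$. A Feller
semigroup exists if and only if $\chi<1/2$.

\end{document}
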